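\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\calc}{\mathcal C}
\newcommand{\cale}{\mathcal E}
\newcommand{\Jst}{J_{\mathsf{st}}}
\newcommand{\ind}{\mathsf{ind}^{\mathsf b}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[Boundary Cusps of Complex Curves]{Boundary Cusps of Complex Curves:\\ Positivity of Intersections and a Normal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove positivity of boundary intersections for $J$-complex half-discs attached to a totally real surface $W$, allowing cusps of arbitrary orders $\mu_1,\mu_2$. The index is at least $\mu_1\mu_2$, with equality exactly when the tangent lines are distinct. For smooth data it is the maximal number of intersections of small perturbations. We also prove a boundary version of the Micallef--White theorem in all dimensions. If $J\in\calc^r$ and $W\in\calc^{r+1}$, $0<r\le\infty$, the hypothesis is that the orders of contact are less than $r+1$, and this bound is sharp. These results extend to cusps a theorem of Ivashkovych on immersed half-discs, and correct it in the case of opposite tangent vectors.
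\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

\subsection{The index at a boundary cusp}

Fix $r\in(0,\infty]$, not an integer, and write $\calc^r$ for the corresponding H\"older class. We consider a manifold $X$ of real dimension $2n$ with an almost complex structure $J\in\calc^r$, a totally real submanifold $W\in\calc^{r+1}$ of dimension $n$, and a point $p_0\in W$. Put $\Delta_\rho=\{|\zeta|<\rho\}$ and $\Delta^+_\rho=\Delta_\rho\cap\{\im\zeta\ge0\}$. The interval $\partial_0\Delta_\rho^+=(-\rho,\rho)$ is the \emph{edge}. The subscript is omitted if $\rho=1$.

By a \emph{half-disc} we mean a germ of a $J$-holomorphic map
\[
u:(\Delta^+,\partial_0\Delta^+,0)\to(X,W,p_0)
\]
which is $\calc^1$ up to the edge and is not flat at $0$, i.e., $u-p_0$ does not vanish there to infinite order. The first condition follows from continuity and finiteness of energy \cite{ISu}. The second holds for all non-constant $u$ if $J$ is Lipschitz \cite[\S2]{Iv}.

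A \emph{rectification} is a $\calc^{r+1}$-chart in which $(X,W,p_0)=(\cc^n,\rr^n,0)$ and $J=\Jst$ along $\rr^n$. Such charts exist \cite[Proposition 2.1]{Iv}, and we always work in one. Then
\[
u(\zeta)=v\zeta^\mu+o(|\zeta|^\mu),\qquad v\in\rr^n\setminus\{0\},
\]
see Proposition \ref{expansion}. We call $\mu$ the \emph{order} and $v$ the \emph{tangent vector} of $u$. If $\mu\ge2$, then $u$ has a \emph{cusp}. The edge $u(\xi)$, $\xi\in\rr$, has a Taylor expansion up to any order less than $\mu(r+1)$. We denote its Taylor polynomial by $T$; for $r=\infty$ we take one of sufficiently high degree. This polynomial has real coefficients, and we regard it as a holomorphic map $\cc\to\cc^n$.

Ivashkovych \cite{Iv} treats the case $n=2$, $r>1$, $\mu_1=\mu_2=1$, and leaves the case of cusps open. His index is the intersection index of the reflected discs $\tilde u_k$, where $\tilde u_k(\zeta)=\overline{u_k(\bar\zeta)}$ for $\im\zeta<0$. His Theorem 1 asserts that this index is positive, equals $1$ exactly in the transverse case, and counts the intersections of suitable perturbations.

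That statement needs a correction before it can be extended. As in \cite{Iv}, say that two immersed half-discs \emph{touch} if $v_2$ is a positive multiple of $v_1$, and \emph{meet} if it is a negative multiple. For meeting half-discs the index of the reflected discs depends on the rectification and can equal $-1$ (Example \ref{ex-neg}). Their intersection need not even be isolated (Example \ref{ex-sharp}). We shall therefore use prolongation in place of reflection, and we shall keep track of the order of contact.

\begin{defi}
The \emph{order of contact} $q(u_1,u_2)\in[1,\infty]$ of two half-discs is the infimum of those $q\ge1$ for which
\[
|u_1(\zeta_1)-u_2(\zeta_2)|\ge c\,\bigl(|\zeta_1|^{\mu_1}+|\zeta_2|^{\mu_2}\bigr)^q
\]
holds with some $c>0$ for all small $\zeta_1,\zeta_2\in\Delta^+$.
\end{defi}

This number is invariant under $\calc^1$-diffeomorphisms. It equals $1$ if the tangent vectors are not collinear.

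\begin{defi}\label{def-index}
A \emph{prolongation} of $u$ is a continuous extension $\hat u$ to a full disc $\Delta_\rho$ which, for every $s<\mu(r+1)$, is a polynomial in $\zeta,\bar\zeta$ up to $O(|\zeta|^s)$. For $n=2$ the \emph{boundary intersection index} $\ind(u_1,u_2)$ is the intersection index of $\hat u_1$ and $\hat u_2$, i.e., the local degree of $\hat u_1(\zeta_1)-\hat u_2(\zeta_2)$ at $(0,0)$.
\end{defi}

Prolongations exist by Proposition \ref{expansion}, and by Taylor's formula the notion does not depend on the $\calc^{r+1}$-chart. For $r=\infty$ every smooth extension is a prolongation.

An \emph{intersection} of two maps will mean a pair $(\zeta_1,\zeta_2)$ at which their values agree. A \emph{perturbation} of $u$ is a $J$-holomorphic map $(\Delta_\rho^+,\partial_0\Delta^+_\rho)\to(X,W)$ which is close to $u$ in the Sobolev space $L^{1,p}(\Delta^+_\rho)$. Here $\rho$ is small and fixed, and $p=4$ throughout.

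\begin{thm}\label{main}
Let $n=2$, and let $u_1,u_2$ be half-discs of arbitrary orders $\mu_1,\mu_2$ with $q(u_1,u_2)<r+1$. Then:

\smallskip
{\rm i)} $\ind(u_1,u_2)$ is defined, does not depend on the prolongations, and equals the intersection multiplicity $I(T_1,T_2)$ of the Taylor polynomials of the edges;

\smallskip
{\rm ii)} $\ind(u_1,u_2)\ge\mu_1\mu_2$, with equality if and only if the tangent vectors are not collinear.

\smallskip\noindent If $r=\infty$, then moreover:

\smallskip
{\rm iii)} there are arbitrarily small perturbations of $u_1,u_2$ with exactly $\ind(u_1,u_2)$ intersections, all transverse and lying on the edges;

\smallskip
{\rm iv)} any sufficiently small perturbations of $u_1,u_2$ have at most $\ind(u_1,u_2)$ intersections, inner and boundary ones together.
\end{thm}

For smooth data the only hypothesis is thus that the order of contact is finite. The bound is sharp for every $r$: item (i) can fail when $q(u_1,u_2)=r+1$ (Example \ref{ex-sharp}). Item (iv) is false for every finite $r$ (Example \ref{ex-finite}).

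\begin{rema}
{\bf a)} For real analytic $J$ and $W$, half-discs continue analytically across the edge; see \cite{A} for the integrable case and \cite{ISu} in general. The continuation is a prolongation, so our index is then the usual one. Its positivity in that case follows from the interior theorem of Micallef and White \cite{MW}.

\smallskip\noindent{\bf b)} Boundary intersections of the discs used in filling problems were studied by Ye \cite{Y} and by Geiges and Zehmisch \cite{GZ}. The role of the sign of a boundary tangency appears in Zehmisch \cite{Z}. For the global structure of the image of a disc see \cite{KO,L}.

\smallskip\noindent{\bf c)} We do not know whether (iii) holds for finite $r$ in general. The adjunction formula of \cite{Iv} is not considered here.
\end{rema}

\subsection{Normal form}

Define the \emph{order of self-contact} $q(u)$ as the infimum of those $q\ge1$ for which
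\[
|u(\zeta)-u(\zeta')|\ge c\,|\zeta-\zeta'|\,(|\zeta|+|\zeta'|)^{\mu q-1}
\]
holds with some $c>0$ for all small $\zeta,\zeta'\in\Delta^+$. For an immersed half-disc $q(u)=1$. Our second result straightens $W$ and the half-discs simultaneously.

\begin{thm}\label{normal}
Let $n$ be arbitrary. Let $u_1,u_2,\dots$ be finitely many half-discs such that $q(u_k)<r+1$ for all $k$ and $q(u_k,u_l)<r+1$ for $k\ne l$. Then the germs $T_k:(\cc,0)\to(\cc^n,0)$ are injective, and their images meet only at $0$. There is a germ of a $\calc^1$-diffeomorphism $\Psi$ of $(\cc^n,\rr^n,0)$ such that $d\Psi(0)=\mathsf{Id}$, $d\Psi$ is complex linear along $\rr^n$, and
\[
\Psi\circ u_k=T_k\quad\text{near $0$ in $\Delta^+$, for all $k$.}
\]
\end{thm}

\begin{rema}
{\bf a)} At interior points a polynomial normal form is due to Micallef and White \cite{MW}; see \cite{Si,ISh} for Lipschitz structures. We are not aware of an earlier boundary version for non-analytic data.

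\smallskip\noindent{\bf b)} For $r=\infty$ the hypothesis is also necessary. Indeed, if the conclusion holds, then the holomorphic maps $T_k(\zeta)-T_l(\zeta')$ and $(T_k(\zeta)-T_k(\zeta'))/(\zeta-\zeta')$ have no zeros in a punctured neighbourhood of $0\in\cc^2$. By the \L ojasiewicz inequality all orders of contact are then finite. For finite $r$ the bound on $q(u_k,u_l)$ is sharp by Example \ref{ex-sharp}.

\smallskip\noindent{\bf c)} For $n=2$, reflection in the particular chart $\Psi$ gives the index of Definition \ref{def-index}.
\end{rema}

\subsection{Touching half-discs}

For touching immersed half-discs the definition of \cite{Iv} does work, and no bound on the contact is needed. We include this case with the assumptions $J\in\calc^{1,\alpha}$, $W\in\calc^{2,\alpha}$ of \cite{Iv} weakened, and with a count which is valid for all perturbations.

\begin{thm}\label{touch}
Let $n=2$, let $J$ be Lipschitz and $W\in\calc^{1,1}$. Let $u_1,u_2$ be touching immersed half-discs whose images are distinct as germs. Then:

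\smallskip
{\rm i)} $\nu=q(u_1,u_2)$ is an integer $\ge2$, and in every $\calc^{1,1}$-rectification the reflected discs have an isolated intersection of index $\nu$;

\smallskip
{\rm ii)} sufficiently small perturbations have finitely many intersections, all of positive index, and the sum of the boundary indices plus twice the sum of the inner ones equals $\nu$;

\smallskip
{\rm iii)} there are arbitrarily small perturbations with exactly $\nu$ intersections, all transverse and lying on the edges.
\end{thm}

The boundary indices in (ii) are those of the reflected discs. When Theorems \ref{main} and \ref{touch} both apply they give the same index, see \S\ref{proof12}.

\subsection{Plan of the proofs}
\

\smallskip\noindent{\sl 1.} In Section \ref{EXP} we show that the Taylor expansion of a half-disc is the formal solution of a Cauchy problem with data on the edge.

\smallskip\noindent{\sl 2.} In Section \ref{COMP} we deduce that any two sheets of our half-discs differ, to leading order, exactly as the corresponding sheets of the $T_k$ do. This gives Theorem \ref{main} (i), (ii).

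\smallskip\noindent{\sl 3.} In Section \ref{NORM} the same estimate and Whitney's extension theorem give Theorem \ref{normal}.

\smallskip\noindent{\sl 4.} In Section \ref{PERT} we construct $J$-holomorphic maps through prescribed points, uniformly as these points collide, and obtain Theorem \ref{main} (iii), (iv).

\smallskip\noindent{\sl 5.} Theorem \ref{touch} is proved in Section \ref{TOUCH}. Section \ref{EX} contains the examples.

\section{Taylor Expansion at a Boundary Point}\label{EXP}

\subsection{The equation}

Near the origin $J$-holomorphicity is expressed by the standard equation
\begin{equation}\label{cr}
u_{\bar\zeta}+A(u)\,\overline{u_\zeta}=0 .
\end{equation}
Here $A$ is a complex matrix function with the regularity of $J$. It vanishes where $J=\Jst$, in particular on $\rr^n$. A map is \emph{real on the edge} if it sends the edge to $\rr^n$. A power series is \emph{real} if its coefficients are.

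Let $u\in L^{1,p}(\Delta^+)$ solve \eqref{cr} and be real on the edge. The coefficient $a=A\circ u$ is H\"older continuous and vanishes on the edge. Hence the reflection $\tilde u$ solves the linear elliptic system $\tilde u_{\bar\zeta}+\tilde a\,\overline{\tilde u_\zeta}=0$ with H\"older coefficients, and Schauder estimates apply. In particular, $L^{1,p}$-convergence of such solutions implies $\calc^1$-convergence on compact subsets of $\Delta^+$, the edge included. For $r=\infty$ the solutions are smooth and the convergence holds with all derivatives \cite[Appendix B.4]{MS}.

In Sections \ref{EXP}--\ref{NORM} we assume that $r<\infty$. The case $r=\infty$ follows on taking a large finite $r$.

\subsection{A linear lemma}

Write $g\in O_s$ if $\|g\|_{L^p(\Delta_\rho^+)}\le C\rho^{s+2/p}$ for all small $\rho$. Write $w\in O^1_s$ if $|w|\le C|\zeta|^s$ and $dw\in O_{s-1}$. The following is a pointwise estimate in the style of Calder\'on and Zygmund \cite{CZ}.

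\begin{lem}\label{linear}
Let $w\in L^{1,p}(\Delta^+_\rho)$ be real on the edge, and let $w_{\bar\zeta}\in O_{s-1}$, where $s>1$ is not an integer. Then $w-Q\in O_s^1$ for a real polynomial $Q(\zeta)$ of degree less than $s$.
\end{lem}

\begin{proof}
Extend $w$ by reflection. Put $g=w_{\bar\zeta}$, $m=[s]$ and
\[
h(\zeta)=\frac1\pi\int_{\Delta_\rho}\frac{\zeta^{m+1}\,g(\tau)}{\tau^{m+1}(\zeta-\tau)}\,d^2\tau .
\]
We have $\int_{\Delta_t}|g|\le Ct^{s+1}$, so the integrals $\int g\,\tau^{-j-1}$ converge for $j\le m$. Thus $h$ differs from the Cauchy--Green transform of $g$ by a polynomial, and $w-h$ is holomorphic.

We claim that $h=O(|\zeta|^s)$. For the region $|\tau|<|\zeta|/2$, sum over dyadic annuli and use $s>m$. For $|\tau|>2|\zeta|$ do the same and use $s<m+1$. For the remaining annulus use H\"older's inequality.

Let $Q$ be the Taylor polynomial of $w-h$ of degree $m$. Then $w-Q=O(|\zeta|^s)$, and $Q$ is real because $w$ is real on the edge. Finally, $d(w-Q)\in O_{s-1}$ by the interior estimate
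\[
\|d(w-Q)\|_{L^p(\Delta_t)}\le C\|g\|_{L^p(\Delta_{2t})}+Ct^{-1}\|w-Q\|_{L^p(\Delta_{2t})}.\qedhere
\]
\end{proof}

\begin{corol}\label{order}
Let $w\in\calc^1(\Delta^+_\rho)$ be real on the edge, vanish at $0$ and not be flat there. Suppose that $|w_{\bar\zeta}|\le C|\zeta|^\beta|w_\zeta|+C|w|$ with $0<\beta<1$. Then $w-v\zeta^\mu\in O^1_s$ for some real $v\ne0$, some integer $\mu\ge1$ and some $s\in(\mu,\mu+1)$.
\end{corol}

\begin{proof}
We have $w\in O^1_1$. If $w\in O^1_s$, then $w_{\bar\zeta}\in O_{s-1+\beta}$. Take a non-integer $s'\in(s+\beta/2,s+\beta)$. Lemma \ref{linear} gives $w-Q\in O^1_{s'}$, where $Q$ has only terms of degree in $[s,s')$ and so is a monomial. If $Q=0$, repeat with $s'$ in place of $s$. The process stops because $w$ is not flat.
\end{proof}

\subsection{The formal Cauchy problem}

Let $A_0$ be the Taylor polynomial of $A$ at $0$ of degree $[r]$. Then $A_0(0)=0$ and $|A(z)-A_0(z)|\le C|z|^r$. For a formal series $U$ we denote by $U_{<s}$ the sum of its terms of degree less than $s$. All series below have no constant term.

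For every real vector-valued series $P$ there is a unique formal series $U=\cale(P)$ in $\zeta,\bar\zeta$ such that
\begin{equation}\label{formal}
U_{\bar\zeta}+A_0(U)\,\overline{U_\zeta}=0,\qquad U(\xi)=P(\xi)\ \text{ for real }\xi .
\end{equation}
Indeed, let $U_d$ be the homogeneous part of degree $d$. The equation expresses $(U_d)_{\bar\zeta}$ through $U_1,\dots,U_{d-1}$. This determines $U_d$ up to a term $c\zeta^d$, and the initial condition determines $c$. The construction and the uniqueness give two properties:
\begin{itemize}
\item[(E1)] the terms of degree $\le\nu$ of $\cale(P)-P$ depend only on $P_{<\nu}$, and $\cale(0)=0$;
\item[(E2)] $\cale(P\circ\psi)=\cale(P)\circ\psi$ for every real scalar series $\psi(\zeta)$.
\end{itemize}

The operator $\cale$ does not commute with rotations of $\zeta$. The next lemma is the substitute that we need.

\begin{lem}\label{rotation}
Let $P,Q$ be real series and $|\omega|=1$. If $P(\zeta)-Q(\omega\zeta)$ has no terms of degree $<\nu$, then
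\[
(\cale(P)-P)(\zeta)-(\cale(Q)-Q)(\omega\zeta)
\]
has no terms of degree $\le\nu$.
\end{lem}

\begin{proof}
By (E1) we may replace $P,Q$ by $P_{<\nu},Q_{<\nu}$. Then $P(\zeta)=Q(\omega\zeta)$, and we may assume $Q\neq0$. Both series are real, so $\omega^j=\pm1$ for each exponent $j$ which occurs in $Q$. Let $d$ be the greatest common divisor of these exponents. Then $\eps:=\omega^d=\pm1$, and $Q(\zeta)=R(\zeta^d)$, $P(\zeta)=R(\eps\zeta^d)$ with $R$ real. Using (E2) twice we get
\[
\cale(P)(\zeta)=\cale(R)(\eps\zeta^d)=\cale(R)\bigl((\omega\zeta)^d\bigr)=\cale(Q)(\omega\zeta).\qedhere
\]
\end{proof}

\subsection{Expansion of a half-disc}

\begin{prop}\label{expansion}
For every half-disc $u$ there is a real polynomial $T=v\zeta^\mu+\cdots$, $v\ne0$, of degree less than $\mu(r+1)$, such that
\begin{equation}\label{du}
d(u-v\zeta^\mu)=o(|\zeta|^{\mu-1}),
\end{equation}
\begin{equation}\label{exp}
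u=\cale(T)_{<s}+O(|\zeta|^s)\qquad\text{for all } s<\mu(r+1).
\end{equation}
Prolongations of $u$ exist, and each of them satisfies \eqref{exp} in a full disc.
\end{prop}

\begin{proof}
{\sl Step 1. The leading term.} Corollary \ref{order} applies to $u$ with $\beta=\min(r,1/2)$ and gives $v$ and $\mu$. The maps $t^{-\mu}u(t\zeta)$ converge to $v\zeta^\mu$ in $L^{1,p}(\Delta^+)$ as $t\searrow0$. They solve linear systems with coefficients $A(u(t\zeta))$, which are small in $\calc^\beta$ and vanish on the edge. By reflection and Schauder estimates they converge in $\calc^1(\Delta^+_{1/2})$. This is \eqref{du}.

\smallskip\noindent{\sl Step 2. Higher terms.} Suppose that $u-\cale(T)_{<s}\in O^1_s$, where $s>\mu$ is not an integer and $T$ is real of degree less than $s$. Corollary \ref{order} provides such a pair with $T=v\zeta^\mu$. Take a non-integer $s'$ with $s<s'<\min(s+1,\mu(r+1))$, and put $U=\cale(T)_{<s'}$. Then $u-U\in O^1_s$, and $u-U$ is real on the edge. By \eqref{cr} and \eqref{formal},
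\[
\begin{split}
(U-u)_{\bar\zeta}={}&(A(u)-A_0(u))\,\overline{u_\zeta}+(A_0(u)-A_0(U))\,\overline{u_\zeta}\\
&+A_0(U)\,\overline{(u-U)_\zeta}+O(|\zeta|^{s'-1}).
\end{split}
\]
The first term lies in $O_{\mu r+\mu-1}$, and the next two lie in $O_{s+\mu-1}$. So the sum lies in $O_{s'-1}$. Lemma \ref{linear} gives $u-U-Q\in O^1_{s'}$, where $Q$ is zero or a real monomial of degree between $s$ and $s'$. By (E1), $U+Q=\cale(T+Q)_{<s'}$. Iterating, we obtain \eqref{exp}.

\smallskip\noindent{\sl Step 3. Prolongations.} With $U=\cale(T)_{<\mu(r+1)}$, set $\hat u(\zeta)=U(\zeta)+(u-U)(\bar\zeta)$ for $\im\zeta<0$. This is a prolongation. A polynomial of degree less than $s$ which is $O(|\zeta|^s)$ on $\Delta^+$ is zero. Hence every prolongation has the same expansion as $u$.
\end{proof}

\section{Comparison of Sheets and Positivity of the Index}\label{COMP}

\subsection{Models}\label{models}

We are given finitely many half-discs $u_k$. Fix an irrational $\sigma<r+1$ which exceeds all the orders of contact that are assumed to be less than $r+1$. A \emph{model} of $u_k$ is a real convergent series $T_k$ with $u_k(\xi)=T_k(\xi)+O(|\xi|^{\mu_k\sigma})$ on the edge. The Taylor polynomial of the edge is a model. By \eqref{exp} and (E1), for any model and any prolongation,
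\begin{equation}\label{H}
\hat u_k=T_k+H_k+O(|\zeta|^{\mu_k\sigma}),\qquad H_k:=\cale(T_k)_{<\mu_k\sigma}-T_k .
\end{equation}
The map $H_k$ is real analytic, and $dH_k=O(|\zeta|^{\mu_k})$.

After a real linear change of coordinates, all tangent vectors have a non-zero first component. Now compose $u_k$, $\hat u_k$ and $T_k$ with a suitable real biholomorphic germ $\psi_k$ with $\psi_k'(0)>0$. We may thus assume that the first component of $T_k$ is
\begin{equation}\label{puiseux}
T_k^1(\zeta)=\eps_k\zeta^{\mu_k},\qquad\eps_k=\pm1 .
\end{equation}
None of our statements is affected by these changes.

\subsection{The comparison}

\begin{lem}[Comparison Lemma]\label{comp}
{\rm a)} Let $q=q(u_1,u_2)<\sigma$. Then, as $(\zeta_1,\zeta_2)\to0$ in $\cc^2$,
\begin{equation}\label{loj}
|T_1(\zeta_1)-T_2(\zeta_2)|\ge c\,(|\zeta_1|^{\mu_1}+|\zeta_2|^{\mu_2})^q,
\end{equation}
\begin{equation}\label{comp-a}
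\hat u_1(\zeta_1)-\hat u_2(\zeta_2)=T_1(\zeta_1)-T_2(\zeta_2)+o\bigl(|T_1(\zeta_1)-T_2(\zeta_2)|\bigr).
\end{equation}

{\rm b)} Let $q(u)<\sigma$ and $G=u-T$. Then $T$ is injective near $0\in\cc$, and, as $\zeta,\zeta'\to0$ in $\Delta^+$,
\begin{equation}\label{comp-b}
G(\zeta)-G(\zeta')=o\bigl(|T(\zeta)-T(\zeta')|\bigr),\qquad \im G(\zeta)=o\bigl(|\im T(\zeta)|\bigr).
\end{equation}
\end{lem}

\begin{proof}
{\sl Step 1. Vertical pairs.} Call $(\zeta_1,\zeta_2)$ \emph{vertical} if $T_1^1(\zeta_1)=T_2^1(\zeta_2)$. These are the pairs
\[
(t^{\mu_2},\theta t^{\mu_1}),\qquad t\in\cc,\quad\theta^{\mu_2}=\eps_1\eps_2 .
\]
Put $m=\mu_1\mu_2$. Let $\nu_\theta\in[m,\infty]$ be the order of vanishing of $T_1(t^{\mu_2})-T_2(\theta t^{\mu_1})$. Since the models are real, $\nu_{\bar\theta}=\nu_\theta$. Apply Lemma \ref{rotation} to $P(t)=T_1(t^{\mu_2})$, $Q(t)=T_2(t^{\mu_1})$ and a root $\omega$ of $\omega^{\mu_1}=\theta$. Together with (E2) it gives
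\begin{equation}\label{vert}
H_1(t^{\mu_2})-H_2(\theta t^{\mu_1})=O\bigl(|t|^{\min(\nu_\theta+1,\,m\sigma)}\bigr).
\end{equation}
If $t>0$ and $\im\theta\ge0$, both parameters lie in $\Delta^+$. By \eqref{H} and \eqref{vert} we then have
\[
u_1(t^{\mu_2})-u_2(\theta t^{\mu_1})=O\bigl(t^{\min(\nu_\theta,\,m\sigma)}\bigr).
\]
The definition of $q$ forces $\min(\nu_\theta,m\sigma)\le mq$, and so $\nu_\theta\le mq$. By conjugation this holds for every $\theta$. Thus
\[
\kappa:=\max_\theta\nu_\theta/m\le q<\sigma .
\]
Consequently, for vertical pairs, \eqref{loj} holds with the exponent $\kappa$, and $H_1(\zeta_1)-H_2(\zeta_2)=o(|T_1(\zeta_1)-T_2(\zeta_2)|)$.

\smallskip\noindent{\sl Step 2. Arbitrary pairs.} The plane is the union of the closed sectors
\[
j\pi/\mu_k\le\arg\zeta\le(j+1)\pi/\mu_k .
\]
The function $z=T_k^1(\zeta)$ maps each of them homeomorphically onto the closed upper or lower half-plane. Regard $T_k$ and $H_k$ on such a sector as functions of $z$. Near $0$, $T_k$ is Lipschitz, and the Lipschitz constant of $H_k$ on $\{|z|\le\rho\}$ tends to $0$ with $\rho$.

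Given $(\zeta_1,\zeta_2)$, choose sectors containing these points. Put $z_k=T_k^1(\zeta_k)$ and $D=|T_1(\zeta_1)-T_2(\zeta_2)|$, so that $|z_1-z_2|\le D$. The segment $[z_1,z_2]$ contains a point $z^*$ which belongs to both half-planes. Its preimages $\zeta_1^*,\zeta_2^*$ in the two sectors form a vertical pair, and
\[
T_k(\zeta_k)-T_k(\zeta_k^*)=O(D),\qquad H_k(\zeta_k)-H_k(\zeta_k^*)=o(D).
\]
Hence $|T_1(\zeta_1^*)-T_2(\zeta_2^*)|\le CD$. Step 1 now gives $H_1(\zeta_1)-H_2(\zeta_2)=o(D)$ and
\[
|z_1|+|z_2|\le2|z^*|+D\le CD^{1/\kappa}.
\]
The remainders in \eqref{H} are therefore $O(D^{\sigma/\kappa})=o(D)$. This proves \eqref{comp-a}, and \eqref{loj} with the exponent $\kappa$. These two estimates imply $q\le\kappa$. So (a) is proved, and
\begin{equation}\label{q-nu}
q(u_1,u_2)=\max_\theta\nu_\theta/m .
\end{equation}

\smallskip\noindent{\sl Step 3. One half-disc.} Take $u_1=u_2=u$. The value $\theta=1$ gives the diagonal. For $\theta\ne1$, Step 1 applies with the definition of $q(u)$ and yields $\nu_\theta<m\sigma$. So $T$ is injective near $0$. By \eqref{H} and \eqref{vert}, the first estimate in \eqref{comp-b} holds for vertical pairs off the diagonal. On the diagonal it is trivial.

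The upper half-plane is a union of our sectors, and $dG=o(|\zeta|^{\mu-1})$ there by \eqref{du}. Step 2, with $G$ in place of $H_k$, therefore gives the estimate for all pairs in $\Delta^+$.

\smallskip\noindent{\sl Step 4. The imaginary part.} Suppose first that $T^1(\zeta)$ is real, i.e., $\zeta=\omega\xi$ with $\xi\ge0$ and $\omega^\mu=\pm1$. If $\omega=\pm1$, then $\im G(\zeta)=0$. Otherwise $(\omega\xi,\bar\omega\xi)$ is a vertical pair off the diagonal. By Step 3,
\[
2i\im T(\omega\xi)=T(\omega\xi)-T(\bar\omega\xi)
\]
has order $\nu<\mu\sigma$ in $\xi$. Let $R$ be the real series with $R(\xi)=\re T(\omega\xi)$. Then $R(\zeta)-T(\omega\zeta)$ has order $\nu$. Apply Lemma \ref{rotation} to $R$ and $T$, and restrict to the real axis, where $\cale(R)-R$ vanishes. We find that $(\cale(T)-T)(\omega\xi)$ has order greater than $\nu$. By \eqref{H}, $G(\omega\xi)=o(\xi^\nu)$, as required.

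For a general $\zeta\in\Delta^+$, move inside its sector to the point which lies over $\re T^1(\zeta)$. This changes $T$ by $O(|\im T^1(\zeta)|)$ and $G$ by $o(|\im T^1(\zeta)|)$. The second estimate in \eqref{comp-b} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i), (ii)}\label{proof12}

By \eqref{loj} and \eqref{comp-a}, the linear homotopy from $\hat u_1(\zeta_1)-\hat u_2(\zeta_2)$ to $T_1(\zeta_1)-T_2(\zeta_2)$ has no zeros in a punctured neighbourhood of the origin. So the two maps have the same local degree. For the second map this degree is the intersection multiplicity $I(T_1,T_2)$ of the parametrized curves. This proves (i), for any choice of models.

As is classical, $I(T_1,T_2)$ is the order of vanishing along $T_1$ of the Weierstrass polynomial $\prod_{T_2^1(\zeta)=x}(y-T_2^2(\zeta))$ of $T_2$. Therefore
\begin{equation}\label{halphen}
\ind(u_1,u_2)=\frac1{\mu_2}\sum_{\theta^{\mu_2}=\eps_1\eps_2}\nu_\theta .
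\end{equation}
The sum has $\mu_2$ terms, each at least $m=\mu_1\mu_2$. Write $v_k=(\eps_k,b_k)$. For every $\theta$, the coefficient of $t^m$ in $T_1^2(t^{\mu_2})-T_2^2(\theta t^{\mu_1})$ is $b_1-\eps_1\eps_2b_2$. It vanishes exactly when $v_1$ and $v_2$ are collinear. This proves (ii). \qed

\smallskip
For $\mu_1=\mu_2=1$, formulas \eqref{q-nu} and \eqref{halphen} give $\ind(u_1,u_2)=q(u_1,u_2)$, in agreement with Theorem \ref{touch}.

\section{Proof of the Normal Form Theorem}\label{NORM}

We use Whitney's theorem \cite{W} in the following form. Let $K$ be a compact subset of a Euclidean space, $g$ a vector-valued function on $K$, and $L$ a continuous field of real linear maps on $K$. Suppose that for every $a\in K$
\begin{equation}\label{whitney}
g(z)-g(z')-L(a)(z-z')=o(|z-z'|)\quad\text{as } z,z'\to a\text{ in }K .
\end{equation}
Then $g$ has a $\calc^1$-extension to the whole space whose differential on $K$ is $L$.

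By Lemma \ref{comp}, on a small closed disc $\overline{\Delta_\rho}$ the maps $T_k$ are injective and their images meet only at $0$. They are immersions away from $0$. If $T_k(\zeta)\in\rr^n$, then $T_k(\zeta)=T_k(\bar\zeta)$, and so $\zeta$ is real. Put
\[
Z=\bigcup_kT_k\bigl(\overline{\Delta^+_\rho}\bigr),\qquad g(T_k(\zeta))=u_k(\zeta)-T_k(\zeta).
\]
The map $g:Z\to\cc^n$ is well defined, and it is real on $Z\cap\rr^n$. Lemma \ref{comp} says that
\begin{equation}\label{g}
g(z)-g(z')=o(|z-z'|),\qquad\im g(z)=o(|\im z|)\qquad\text{as } z,z'\to0\text{ in }Z.
\end{equation}

\smallskip\noindent{\sl Step 1. Extension to $\rr^n$.} For $z\in Z\setminus\{0\}$ let $\pi_z$ be the orthogonal projection onto the complex line tangent to $Z$ at $z$. Let $dg_z$ be the differential of $g$ along this line. By \eqref{du}, $dg_z\to0$ as $z\to0$. So the field $L_1(z)=dg_z\circ\pi_z$, $L_1(0)=0$, is continuous on $Z$.

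Condition \eqref{whitney} holds at $a\ne0$, because there $g$ is a $\calc^1$-function on an embedded surface with a convex parameter domain. At $a=0$ it holds by \eqref{g}. Let $g_1$ be the resulting extension and put $h=\re g_1|_{\rr^n}$. Then $h\in\calc^1(\rr^n,\rr^n)$, $dh(0)=0$, and $h=g$ on $Z\cap\rr^n$.

\smallskip\noindent{\sl Step 2. A field on $Z$ and $\rr^n$ together.} Let $B\subset\rr^n$ be a closed ball centred at $0$ which contains $Z\cap\rr^n$. Put $K=Z\cup B$ and extend $g$ to $K$ by $h$. Let $M(x)$ be the complex linear extension of $dh(x)$, and set
\[
L=M\ \text{ on }B,\qquad L(z)=dg_z\circ\pi_z+M(\re z)\circ(\mathsf{Id}-\pi_z)\ \text{ on }Z\setminus\{0\}.
\]
The two formulas agree at a point $x=T_k(\xi)\neq0$ of an edge. Indeed, $dg_x$ is complex linear, since $A=0$ on $\rr^n$. It agrees with $dh(x)$ on the real vector $T_k'(\xi)$, hence with $M(x)$ on the whole tangent line. Also $L(z)\to0=M(0)$ as $z\to0$. So $L$ is continuous on $K$.

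\smallskip\noindent{\sl Step 3. Whitney's condition on $K$.} For two points of $B$ it is clear. For two points of $Z$ it holds as in Step 1. It remains to consider $z\in Z$ and $x\in B$ tending to $a\in Z\cap B$.

Let $a=0$. Then $\re(g(z)-g(x))=\re(g_1(z)-g_1(x))=o(|z-x|)$. By \eqref{g} and the inequality $|\im z|\le|z-x|$, also $\im(g(z)-g(x))=\im g(z)=o(|z-x|)$.

Let $a\ne0$. Write $z=T_k(\xi+i\eta)$ and put $x'=T_k(\xi)\in Z\cap B$. Since $\im z=\eta T_k'(\xi)+O(\eta^2)$, we have
\[
|z-x'|\le C|\im z|\le C|z-x| .
\]
So \eqref{whitney} for $(z,x)$ follows by adding the relations for $(z,x')$ and $(x',x)$.

\smallskip\noindent{\sl Step 4. Conclusion.} Extend $g$ from $K$ by Whitney's theorem and put $F=\mathsf{Id}+g$. Then $dF(0)=\mathsf{Id}$, $F(B)\subset\rr^n$, $dF$ is complex linear along $B$, and $F\circ T_k=u_k$. By the inverse function theorem in $\cc^n$ and in $\rr^n$, $F$ is a germ of a $\calc^1$-diffeomorphism of $(\cc^n,\rr^n,0)$. Take $\Psi=F^{-1}$. Theorem \ref{normal} is proved. \qed

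\section{Perturbations and End of the Proof of the Main Theorem}\label{PERT}

\subsection{Interpolation}

In this subsection $A$ is only assumed to be Lipschitz. After multiplication by a cut-off function, $A$ is defined on $\cc^n$, vanishes on $\rr^n$ and has norm at most $1/2$. In the applications all maps stay in the region where $A$ has not been changed.

\begin{lem}\label{interp}
For every $N$ there are $\eps_0,C>0$ with the following property. Let $D$ be $\Delta$ or $\Delta^+$. Let $\Pi$ be a monic polynomial of degree $\le N$ with zeros in $\Delta$, and let $a\in D$, $c\in\cc^n$, $u\in L^{1,p}(D)$. If $D=\Delta^+$, assume that $\Pi,a,c$ are real and that $u$ is real on the edge. Put $e=u_{\bar\zeta}+A(u)\overline{u_\zeta}$, and suppose that
\[
\|du\|_{L^p}\le\eps_0,\qquad\gamma:=|c|+\|e/\Pi\|_{L^p}\le\eps_0 .
\]
Then there is a solution $u+h$ of \eqref{cr} on $D$ such that
\begin{equation}\label{hw}
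h+A(u)\bar h=\Pi w,\qquad w(a)=c,\qquad\|w\|_{L^{1,p}}+\|h\|_{L^{1,p}}\le C\gamma .
\end{equation}
If $D=\Delta^+$, then on the edge $w$ is real and $h=\Pi w$.
\end{lem}

\begin{proof}
The first relation in \eqref{hw} defines $h$ as a real linear function of $w$. We have $|h|\le2|\Pi||w|$ and $\|h\|_{L^{1,p}}\le C\|w\|_{L^{1,p}}$. Differentiating this relation, we see that \eqref{cr} for $u+h$ is equivalent to
\[
w_{\bar\zeta}=\mathcal N(w):=\frac1\Pi\Bigl[-e+(A\circ u)_{\bar\zeta}\,\bar h-\bigl(A(u+h)-A(u)\bigr)\,\overline{(u+h)_\zeta}\Bigr].
\]
If $h'$ corresponds to $w'$, then $|h-h'|\le2|\Pi||w-w'|$. Since $A$ is Lipschitz, we get pointwise
\[
|\mathcal N(w)-\mathcal N(w')|\le C(|du|+|dh|)\,|w-w'|+C|w'|\,|d(h-h')| .
\]
As $L^{1,p}\subset L^\infty$, it follows that
\[
\|\mathcal N(w)-\mathcal N(w')\|_{L^p}\le C\bigl(\eps_0+\|w\|_{L^{1,p}}+\|w'\|_{L^{1,p}}\bigr)\|w-w'\|_{L^{1,p}},
\]
with $C$ independent of the zeros of $\Pi$. Also $\mathcal N(0)=-e/\Pi$.

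Let $S:L^p\to L^{1,p}$ be the Cauchy--Green transform on $\Delta$ minus its value at $a$. If $D=\Delta^+$, we apply it to the reflected function, and the result is real on the edge. For small $\eps_0$, the map $w\mapsto c+S\mathcal N(w)$ is a contraction of a ball of radius $C\gamma$. Its fixed point is the required $w$. The last assertion holds because $A(u)=0$ on the edge.
\end{proof}

In the rest of this section $r=\infty$, $n=2$, $q=q(u_1,u_2)<\infty$ and $I=\ind(u_1,u_2)$.

\subsection{Proof of Theorem \ref{main} (iv)}

We use the interior theory \cite{MW}, \cite[Appendix E]{MS}. Let $V_1,V_2$ be non-constant $J$-holomorphic discs. An isolated zero of $V_1(\zeta_1)-V_2(\zeta_2)$ has positive local degree. At a non-isolated zero the two germs are branched coverings of the same germ of a curve.

Suppose that $V_1(\zeta_1)-V_2(\zeta_2)$ is continuous on the closed bidisc, has zeros, and has none on the topological boundary. Then neither $V_k$ is constant. The projection of the set of non-isolated zeros to the first disc is open and compact, hence empty. So \emph{the number of zeros is at most the degree}.

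Take $\rho$ so small that $(0,0)$ is the only intersection of $u_1$ and $u_2$ on $\overline{\Delta^+_\rho}$. Suppose that there are perturbations $u_k^j\to u_k$, $j\to\infty$, with $I+1$ distinct intersections. These intersections tend to $(0,0)$. Near $0$ the convergence holds with all derivatives. Seeley's continuous linear extension operator \cite{Se} gives smooth extensions $\hat u_k^j\to\hat u_k$, converging with all derivatives on a fixed disc. Each $\hat u_k$ is a prolongation.

Fix an integer $N\ge\max(I+1,\mu_1q,\mu_2q)$. For small $\delta>0$ consider the map $\hat u_k^j(\delta\zeta)$ on $\Delta$. Its differential is $O(\delta)$. Its error $e$ in \eqref{cr} vanishes on $\Delta^+$. By Taylor's formula,
\[
|e(\zeta)|\le C\delta^{N+1}|\im\zeta|^N\qquad\text{for }\im\zeta<0,
\]
with $C$ independent of $j$ and $\delta$. Hence $|e|\le C\delta^{N+1}|\Pi|$ for \emph{every} monic polynomial $\Pi$ of degree $N$ with zeros in $\Delta^+$.

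For $j$ large, the $I+1$ intersections lie in $\Delta^+_\delta\times\Delta^+_\delta$. Choose $\Pi$ vanishing at their $k$-th coordinates divided by $\delta$, and put its other zeros at $0$. Apply Lemma \ref{interp} with $D=\Delta$, $a=0$, $c=0$. We obtain $J$-holomorphic discs $V_k$ such that
\[
|V_k(\zeta)-\hat u_k^j(\delta\zeta)|\le C\delta^{N+1},
\]
and the two maps agree at the zeros of $\Pi$. So $V_1$ and $V_2$ have at least $I+1$ intersections.

On the other hand, Lemma \ref{comp} gives $|\hat u_1(\delta\zeta_1)-\hat u_2(\delta\zeta_2)|\ge c\delta^N$ on the boundary of the unit bidisc. Fix $\delta$ small, and then take $j$ large. Then $V_1(\zeta_1)-V_2(\zeta_2)$ has no zeros on this boundary and has degree $I$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{main} (iii)}

We first split the intersection of the models. The next lemma is part of the theorem of A'Campo \cite{AC} and Gusein-Zade \cite{Gu} on real morsifications. We recall A'Campo's argument, since we need the statement for parametrized curves.

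\begin{lem}\label{acampo}
Let $P_k:(\cc,0)\to(\cc^2,0)$ be finitely many injective real holomorphic germs with distinct images. There are real holomorphic maps $P_k^j$, converging to $P_k$ on a fixed disc, such that for $k\ne l$ the maps $P_k^j,P_l^j$ have $I(P_k,P_l)$ transverse intersections whose parameters are real and tend to $0$.
\end{lem}

\begin{proof}
We use induction on the number of blow-ups needed to turn the total transform of the union into a normal crossing divisor. If this number is $0$, take $P_k^j=P_k$.

Otherwise blow up the origin. After a real linear change we may work in the single chart $(x,y)\mapsto(x,xy)$, with exceptional curve $E=\{x=0\}$. The strict transform $P_k'$ meets $E$ at a real point, with multiplicity equal to the order $\mu_k$ of $P_k$. At each such point apply the induction hypothesis to $E$ together with the strict transforms through that point. The perturbed $E$ is a real graph $x=\phi^j(y)$ with $\phi^j\to0$. Composing with $(x,y)\mapsto(x-\phi^j(y),y)$, we may assume that $E$ is not moved.

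Now translate the perturbed curves in the $y$-direction by very small real amounts, so that different curves cross $E$ at different points. Transverse real intersections persist. Blow down. The $k$-th and $l$-th curves keep their $I(P_k',P_l')$ intersections, and they acquire $\mu_k\mu_l$ transverse real intersections at the origin. By Noether's formula the sum is $I(P_k,P_l)$.
\end{proof}

Put $N=2I$ and take $\sigma>\max(q,N)$ in \S\ref{models}. We may take the models $T_k$ injective. For this, truncate the second component and add to it a power of $\zeta$ whose exponent is large and prime to $\mu_k$. Let $T_k^j\to T_k$ be given by Lemma \ref{acampo}.

Fix $k$ and drop it from the notation. After a dilation of $\zeta$ we may assume that $\|du\|_{L^p(\Delta^+)}<\eps_0$. Let $\xi_1^j,\dots,\xi_N^j$ be the $k$-th parameters of the $I$ intersections, each listed twice. Put $\Pi_l^j=\prod_{i\le l}(\zeta-\xi_i^j)$. For $l=0,\dots,N$ and large $j$ we construct perturbations $u^{j,l}$, tending to $u$ as $j\to\infty$, such that
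\[
f^{j,l}:=(u^{j,l}-T^j)/\Pi_l^j\quad\text{is smooth on the edge near }0 .
\]

Start with $u^{j,0}=u$. Suppose that $u^{j,l}$ has been constructed and $l<N$. The real vector $c^j=f^{j,l}(\xi^j_{l+1})$ is the divided difference of $u^{j,l}-T^j$ at the nodes $\xi_1^j,\dots,\xi_{l+1}^j$. The nodes tend to $0$, and the maps converge with all derivatives near $0$. Hence
\[
c^j\longrightarrow\frac1{l!}\,\partial_\xi^l(u-T)(0)=0 .
\]
Apply Lemma \ref{interp} to $u^{j,l}$ with $D=\Delta^+$, $\Pi=\Pi_l^j$, $a=\xi_{l+1}^j$ and $c=-c^j$; here $e=0$. Call the result $u^{j,l+1}$. It tends to $u$ as $j\to\infty$. On the edge, $(u^{j,l+1}-T^j)/\Pi_l^j=f^{j,l}+w$ is continuous and vanishes at $\xi_{l+1}^j$. The numerator is smooth, so it is divisible by $\Pi^j_{l+1}$. This completes the induction.

The edge of $u_k^{j,N}$ has the same values and first derivatives at the nodes as $T_k^j$. So the two edges have $I$ intersections which are transverse in $W$. The tangent planes of the half-discs at these points are the complexifications of the tangent lines of the edges, so they are transverse too. By (iv) there are no other intersections for large $j$. Theorem \ref{main} is proved. \qed

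\section{Touching Half-Discs in Lipschitz Structures}\label{TOUCH}

We prove Theorem \ref{touch}. Rectifications of class $\calc^{1,1}$ exist. Indeed, after flattening $W$, the $1$-jet along $\rr^n$ given by $\phi(x)=x$, $\partial_{y_j}\phi(x)=J(x)\partial_{x_j}$ extends to a $\calc^{1,1}$-map by the Lipschitz version of Whitney's theorem. The inverse of $\phi$ is a rectification. After a real linear change, which commutes with reflection, $v_1=(1,0)$.

\smallskip\noindent{\sl Step 1. A scalar inequality.} Since the half-discs touch, near $0$ they are graphs of $\calc^1$-functions $f_1,f_2$ over the \emph{same} half-disc $\{|z|\le\rho',\ \im z\ge0\}$. These functions are real on the edge and have small differentials. The same is true for small perturbations, whose intersections all lie near $(0,0)$.

For $J$ near $\Jst$ and small $a,b$, the real plane $\{(\tau,a\tau+b\bar\tau):\tau\in\cc\}$ is $J$-invariant if and only if $b=\Phi(J,a)$. Here $\Phi$ is smooth and $\Phi(\Jst,a)=0$. Thus $(f_k)_{\bar z}=\Phi(J(z,f_k),(f_k)_z)$. We also have $|J(z,f_k)-\Jst|\le C|\im z|$. So $d=f_2-f_1$ satisfies
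\begin{equation}\label{scalar}
|d_{\bar z}|\le C|\im z|\,|d_z|+C|d| ,
\end{equation}
and so does its reflection $\tilde d$. We may assume that $C\rho'\le1/2$.

By the representation theorem of Bers and Nirenberg \cite{BN}, an $L^{1,2}$-solution of $|f_{\bar z}|\le\frac12|f_z|+C|f|$ has the form $e^s\cdot(\Theta\circ\chi)$. Here $s$ is continuous, $\Theta$ is holomorphic, and $\chi$ is an orientation preserving homeomorphism, H\"older continuous together with its inverse. Since $\tilde d\not\equiv0$, its zeros are isolated and have positive local degree, and $\tilde d$ is flat at none of them. The reflected discs are the graphs of the $\tilde f_k$, so these local degrees are their intersection indices.

\smallskip\noindent{\sl Step 2. Proof of {\rm(i)} and {\rm(ii)}.} For the unperturbed half-discs, \eqref{scalar} and Corollary \ref{order} give $\tilde d=cz^\nu+o(|z|^\nu)$ with $c\in\rr\setminus\{0\}$. Tangency means that $\nu\ge2$. So the index is $\nu$. The distance between the points of the two graphs over $z$ and $z'$ is comparable to $|z-z'|+|z|^\nu$. Hence $q(u_1,u_2)=\nu$.

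For small perturbations the local degrees of the zeros of $\tilde d$ still add up to $\nu$. Non-real zeros occur in conjugate pairs with equal degrees. This is (ii).

\smallskip\noindent{\sl Step 3. Proof of {\rm(iii)}.} We split off one point at a time, as in \cite{Iv}. Dilate $\zeta$ so that $\|du_2\|_{L^p(\Delta^+)}<\eps_0$. Suppose that, for the current perturbation of $u_2$, the function $\tilde d$ has a zero of order $l\ge2$ at the origin and $\nu-l$ other zeros, all real and of degree $1$. Apply Lemma \ref{interp} with $\Pi=\zeta^{l-1}$, $a=0$ and $c=(0,\eps)$, where $\eps>0$ is small. This adds $(0,\eps)\zeta^{l-1}+o(|\zeta|^{l-1})$ to the map.

Since $f_1$ is Lipschitz, the new $\tilde d$ has a zero of order exactly $l-1$ at the origin. By conservation of degree it has exactly one further zero near the origin, and exactly one near each of the other old zeros. By symmetry all of them are real. After $\nu-1$ steps there are $\nu$ real zeros of degree $1$. They are transverse intersections, because by (i) a tangency has index at least $2$. \qed

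\section{Examples}\label{EX}

In all the examples $X=\cc^2$ and $J=\Jst$. We write $z=x+iy$ for the first coordinate.

\begin{exmp}[Reflection can give a negative index]\label{ex-neg}
Let $W=\rr^2$, $u_1(\zeta)=(\zeta,0)$ and $u_2(\zeta)=(-\zeta,-\zeta^3)$. These half-discs meet. They are the graphs of $0$ over $\{y\ge0\}$ and of $z^3$ over $\{y\le0\}$. In the standard chart the reflected discs intersect with index $3$.

The map $(z,w)\mapsto(z,w+\frac i2y^2)$ agrees with the identity to first order along $\rr^2$, so it is also a rectification. In this chart the reflected discs are the graphs of $\frac i2y|y|$ and of $z^3-\frac i2y|y|$. Their difference is $d=z^3-iy|y|$. An equality $d=-t\bar z$ with $t\ge0$ means that
\[
x(x^2-3y^2)=-tx,\qquad y(3x^2-y^2-|y|)=ty .
\]
This is impossible if exactly one of $x,y$ vanishes. If neither does, then $x^2\le3y^2$ and $|y|\le3x^2-y^2\le8y^2$. So on $0<|z|<1/8$ the linear homotopy from $d$ to $\bar z$ has no zeros, and the index is $-1$.

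Thus, for meeting half-discs, the index of \cite[Definition 1.1]{Iv} depends on the rectification and need not be positive. The step of \cite{Iv} which fails is Comparison Lemma II, where both reflected discs are taken to be holomorphic for one structure.

The equality in \cite[Theorem 1 (iv)]{Iv} also fails here, even in the standard chart. For $\eps>0$ the perturbation $(-\zeta,-\zeta^3-\eps\zeta)$ intersects $u_1$ only at the origin, and transversely. This is why Theorem \ref{main} (iv) is an inequality.
\end{exmp}

\begin{exmp}[The bound $q<r+1$ is sharp]\label{ex-sharp}
Let $g\in\calc^{r+1}(\rr)$ be real and compactly supported, with $g(0)=0$. Let $f_+$ and $f_-$ be its Cauchy integrals in the upper and lower half-planes. By the Plemelj--Privalov theorem they are of class $\calc^{r+1}$ up to $\rr$, and $f_+-f_-=g$ there. The surface
\[
W=\{(x,f_-(x)+t):x,t\in\rr\}
\]
is totally real and of class $\calc^{r+1}$. The immersed half-discs
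\[
u_1(\zeta)=(\zeta,f_+(\zeta)),\qquad u_2(\zeta)=(-\zeta,f_-(-\zeta))
\]
are attached to $W$ and pass through $p_0=(0,f_-(0))$. They intersect exactly over the zeros of $g$.

\smallskip\noindent{\bf a)} Let $r<\infty$ and $g=|x|^{r+1}$ near $0$. The distance between the points of the two half-discs over $z$ and $z'$ is comparable to $|z-z'|+|g(x)|$, and $|z-z'|\ge|y|$. Hence $q(u_1,u_2)=r+1$.

For an integer $k$ put $d(z)=|z|^{r+1}(z/|z|)^{2k}$. Near $0$ this equals $g$ on $\rr$. Extend $f_+$ by $f_-+d$, and $f_-$ by $f_+-d$. The functions $f_\pm$ have the same Taylor polynomial at $0$, so these extensions define prolongations. Their intersection index is $2k$, which is any even integer. So Theorem \ref{main} (i) fails.

The conclusion of Theorem \ref{normal} fails too. The order of contact is a $\calc^1$-invariant, and for immersed real polynomial half-discs it is an integer or $\infty$.

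\smallskip\noindent{\bf b)} Near $0$ let $g=|x|^{r+1}\sin\log|x|$ if $r<\infty$, and $g=e^{-1/x^2}\sin(1/x)$ if $r=\infty$. The two edges are distinct germs, but their intersections accumulate at $p_0$. So no extensions of $u_1,u_2$ have an isolated intersection there.
\end{exmp}

\begin{exmp}[Theorem \ref{main} (iv) needs $r=\infty$]\label{ex-finite}
Take $W$ and $u_1$ from Example \ref{ex-sharp} (b) with $r<\infty$, and an integer $\mu>r+1$. For $\eps\ge0$ the half-disc
\[
u^\eps(\zeta)=\bigl(-\eps\zeta,\ f_-(-\eps\zeta)+\zeta^\mu\bigr)
\]
is attached to $W$, and $u^\eps\to u^0$ as $\eps\to0$. The tangent vectors of $u_1$ and $u^0$ are not collinear, so $\ind(u_1,u^0)=\mu$. For $\eps>0$, each real root of $g(-\eps\xi)=\xi^\mu$ gives an intersection of $u_1$ with $u^\eps$. Every neighbourhood of $0$ contains infinitely many such roots.
\end{exmp}

\end{document}
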